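# Exact growth rates of definable families in strong ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farré characterized the strong ordered abelian groups, computed their dp-rank, and showed that it equals their VC-density in one variable. We prove that in a strong ordered abelian group of dp-rank D, the dual shatter function of every formula in n variables is Θ(t^d) for an integer d, and that the exponents which occur are exactly 0, 1, …, nD. This determines the whole VC-density function of every ordered abelian group. The integer growth law extends to all partial types in all structures interpretable in ordered abelian groups of bounded regular rank. There the VC-density of every partial type equals its dp-rank.

## 1. Introduction

We work in monster models. Formulas may contain parameters, and partial types are consistent and over small sets. Every infinite value of the dp-rank is written ∞.

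Let φ(x;y) be a formula, with x and y finite tuples. The *trace* of a on a parameter set B is {b ∈ B : φ(a;b)}. For a partial type p(x), let π_{φ,p}(t) be the largest number of traces that realizations of p have on a set of at most t parameters. When p is x = x we write π_φ; this is the *dual shatter function* of φ. The *VC-density function* of a structure M is

$$\mathrm{vc}^M(n)=\sup_{\varphi(x;y),\ |x|=n}\ \inf\{r\ge 0:\pi_\varphi(t)=O(t^r)\}.$$

An ordered abelian group is *q-regular* if its quotient by every nonzero convex subgroup is q-divisible. A group G has *bounded regular rank* (or *finite spines*) if, for each q ≥ 2, it has a finite chain of convex subgroups from 0 to G with q-regular quotients. In that case, for q prime, let k_q be the number of quotients A in the shortest such chain for which A/qA is infinite, and put

$$D(G)=1+\sum_{q\text{ prime}}k_q .$$

Otherwise put D(G) = ∞.

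### Previous results

Farré [F, Theorems 6.5, 7.2, 8.3] proved that a nontrivial ordered abelian group G is strong if and only if D(G) < ∞, and that

$$\text{dp-rk}(G)=D(G)=\mathrm{vc}^G(1).$$

Halevi and Hasson [HH] independently obtained the characterization and the dp-rank; see also Dolich and Goodrick [DG].

In several variables, Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko [A1] proved vc(n) = n for weakly o-minimal theories and for Presburger arithmetic. Uniform bounds for unordered abelian groups are in [A2]. Halevi and Palacín [HP] showed that the dp-rank of a one-based group agrees with its VC-density.

These results concern the supremum over all formulas. For individual formulas, Basit and Tran [BT] proved that semilinear families have shatter function Θ(t^d) with d an integer, confirming a case of a conjecture of Chernikov. Their theorem applies to ordered vector spaces, so among pure ordered abelian groups it covers the divisible ones. Guingona and Hill [GH] relate local dp-rank to counting types over indiscernible sequences. Over arbitrary finite sets, NIP formulas can have fractional exponents or growth that is not a power at all [A1, §4].

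### New results

**Theorem 1.** Let G be a nontrivial ordered abelian group and n ≥ 1. Then

$$\mathrm{vc}^G(n)=n\,D(G).$$

If G is strong, every formula φ(x;y) with |x| = n satisfies π_φ(t) = Θ(t^d) for some integer d with 0 ≤ d ≤ nD(G). Every integer in this range occurs.

This follows from a local theorem that does not assume strongness.

**Theorem 2.** Let M be interpretable in a finite disjoint union of structures, each of which is either

- an ordered abelian group of bounded regular rank, possibly with predicates for any family of convex subgroups, or
- a module.

For every formula φ(x;y) and partial type p(x) in the theory of M, there is an integer d(φ,p) ≥ 0 such that

$$\pi_{\varphi,p}(t)=\Theta\big(t^{d(\varphi,p)}\big).$$

The exponent is the grid rank defined in §2. Moreover, dp-rk(p) = sup_φ d(φ,p), and vc^M(n) = n·dp-rk(M).

To my knowledge, the integer growth law is new already for Presburger arithmetic. We do not claim it for groups of unbounded regular rank, none of which is strong.

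The proof has three steps. If there are many traces, we represent each by a point close to an extremal vertex (§4). A sufficiently generic representative can be moved in many directions, each detected by the formula (§5). A minimal family of detecting parameters then yields a grid (§6).

The rounding in §4 adapts the proximity argument of Cook, Gerards, Schrijver and Tardos [C]. The use of an irredundant family of subgroups in §6 is in the spirit of the breadth arguments of [A2, HP].

## 2. Grids

This section applies to any theory. For k ≥ 1, a *k-grid* for (φ,p) consists of realizations a_η of p, indexed by η ∈ ℕ^k, and parameter sets B_1, …, B_k such that

> a_η and a_ν have the same trace on B_i if and only if η_i = ν_i.

The *grid rank* gr(φ,p) is the supremum of the k for which a k-grid exists. It is 0 if there is none.

Recall that dp-rk(p) ≥ k if and only if there is an *ict-pattern* of depth k. This consists of formulas ψ_i(x;y_i) for 1 ≤ i ≤ k, parameters c_{i,j} for j ∈ ℕ, and realizations a_η of p, such that ψ_i(a_η;c_{i,j}) holds exactly when η_i = j.

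**Lemma 2.1.**

(a) If (φ,p) has a k-grid, then π_{φ,p}(kt) ≥ t^k for all t ≥ 1.

(b) If (φ,p_0) has a k-grid for every finite p_0 ⊆ p, then so does (φ,p).

(c) dp-rk(p) = sup_φ gr(φ,p).

*Proof.* (a) Any t distinct subsets of B_i are distinguished by at most t − 1 elements, chosen greedily. Apply this for each i to the points with η ∈ {1,…,t}^k.

(b) It suffices to have, for each i and each s ≠ s′, a parameter b such that φ(a_η;b) depends only on η_i and takes different values at η_i = s and η_i = s′. Thus the existence of a grid is the consistency of a set of formulas, and compactness applies.

(c) Given an ict-pattern, put φ = ⋁_i ψ_i(x;y_i). Let B_i consist of the tuples with c_{i,j}, for some j ≥ 1, in position i and with c_{l,0} in each position l ≠ i. The points a_η with all η_l ≥ 1 form a k-grid.

Conversely, take a k-grid and fix i. Let S_s be the trace on B_i of the points with η_i = s. Choose indices s_j and parameters b_j ∈ B_i inductively, as follows. Pick b_j on which the sets indexed by the current infinite index set do not all agree. Keep an infinite side of this split, and take s_j from the other side.

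By Ramsey's theorem, after possibly negating φ for this i, we may assume that b_j ∈ S_{s_j}, that b_j ∉ S_{s_l} for l > j, and that the truth value of b_j ∈ S_{s_l} is the same for all l < j. For j, l ≥ 1 it follows that

$$b_j\in S_{s_l}\ \text{ and }\ b_{j-1}\notin S_{s_l}\iff l=j.$$

So the formulas φ(x;b_j) ∧ ¬φ(x;b_{j−1}) give the i-th row of an ict-pattern. ∎

## 3. Linear relations

We begin with two elementary lemmas. Signs take values in {−, 0, +}.

Let Λ be a finite set of integer linear forms in n variables, containing the coordinates. Let A be a nontrivial ordered abelian group with divisible hull V. A *cell* is a nonempty set Γ ⊆ V^n obtained by prescribing the signs of finitely many functions ℓ(x) + c, with ℓ ∈ Λ and c ∈ A. These functions must include all the coordinates x_i. Let cl(Γ) be obtained by making the strict inequalities weak.

**Lemma 3.1.** There are a finite set U ⊆ ℤ^n and an integer κ = κ(Λ) ≥ 2, depending only on Λ, with the following property. Let Γ be a cell, and let θ(x) = Σ θ_i|x_i| with positive integers θ_i. Then θ attains its minimum on cl(Γ) at a point v ∈ κ^{-1}A^n such that every a ∈ Γ ∩ A^n can be written

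$$a=v+\sum_{u\in U'}\lambda_u u,\qquad U'\subseteq U,\quad 0<\lambda_u\in\kappa^{-1}A,$$

where, for all ℓ ∈ Λ and u ∈ U′, the integer ℓ(u) is zero or has the sign of ℓ(a − v).

*Proof.* Let U consist of the primitive integer vectors on those lines which are intersections of kernels of members of Λ.

First work over ℚ. The polyhedron cl(Γ) lies in an orthant, and θ is linear and nonnegative on it. So the minimum is attained at a vertex v, which is the unique solution of n of the equations ℓ(x) + c = 0.

For any vector w, consider the vectors w′ such that each ℓ(w′) is zero or has the sign of ℓ(w). They form a pointed polyhedral cone whose extreme rays are spanned by members of U. By Carathéodory's theorem, w is a positive combination of linearly independent members of U lying in this cone.

For a fixed list of linear parts and fixed θ, these assertions are first-order, with the constants c and the vector w universally quantified. Hence they hold in V ≡ (ℚ,+,<). Take w = a − v. Cramer's rule bounds the denominators of v, and then those of the λ_u, in terms of Λ alone. ∎

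**Lemma 3.2.** Let N ≥ 1, and suppose that A is Nκ-regular. If λ ∈ κ^{-1}A, e ∈ A and 0 < δ ∈ A, then λ + NA meets [e, e + Nδ).

*Proof.* Modulo NκA, the element κ(λ − e) is congruent to an element of the convex subgroup generated by δ. Adding an integer multiple of Nκδ moves that element into [0, Nκδ). Divide by κ. ∎

Now let X_0 and Y_0 be abelian groups, and let A_1, …, A_r be nontrivial ordered abelian groups, with r ≥ 0. Put

$$X=X_0\times\prod_{\sigma=1}^r A_\sigma^{n_\sigma},\qquad Y=Y_0\times\prod_{\sigma=1}^r A_\sigma^{n'_\sigma},\qquad Z=X\times Y .$$

Let Z_ord be the subgroup of Z on which the X_0- and Y_0-components vanish. We call σ ∈ {1,…,r} a *sort*. It is *discrete* if A_σ has a least positive element, and *dense* otherwise.

A relation R ⊆ Z is *linear* if there are an integer N ≥ 1 and finite sets 𝒢 and 𝒞 satisfying the following conditions.

- **(L1)** Each g ∈ 𝒢 is a *form* g(x,y) = ℓ_g(x_σ) + ℓ′_g(y_σ) + c_g of some sort σ. Here ℓ_g and ℓ′_g are integer linear forms and c_g ∈ A_σ. Every coordinate of every x_σ belongs to 𝒢.
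- **(L2)** Each C ∈ 𝒞 is a coset of a subgroup H_C ≤ Z containing N·Z_ord.
- **(L3)** The truth value R(z) is determined by the signs of the g(z) and by which of the cosets contain z.
- **(L4)** Each A_σ is Nκ_σ-regular, where κ_σ = κ(Λ_σ) and Λ_σ = {ℓ_g : g has sort σ}.

Write g° = g − c_g for the linear part of g. On t parameters, each form produces at most 2t + 1 sign patterns, and each coset at most t + 1 membership patterns. Thus π_R is polynomially bounded.

**Theorem 3.3.** Let R be linear and k ≥ 1. If π_R(t) is not O(t^{k−1}), then R has a k-grid in a monster model of the theory of (X,Y,R).

Sections 4–6 prove this theorem.

## 4. Choosing representatives

### Weights

For a set J of forms of sort σ, define two subspaces of ℚ^{n_σ}:

$$E_J=\{u:\ \exists u'\in\mathbb Q^{n'_\sigma}\ \ \forall g\in J\quad \ell_g(u)+\ell'_g(u')=0\},$$

$$E_J^0=\{u:\ \forall g\in J\quad \ell_g(u)=0\}.$$

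There are finitely many intersections of such subspaces. In each nonzero intersection E, fix a nonzero integer vector u_E.

Choose positive integers θ_i such that Σ ±θ_i u_i ≠ 0 for every u = u_E and every choice of signs. Successive powers of a large integer suffice. Put θ_σ(x) = Σ θ_i|x_i|.

### Finite configurations

For each h ≥ 1, choose a finite nonempty set B_h ⊆ Y on which there are more than h|B_h|^{k−1} traces.

In each sort σ, the signs of the functions g(·,b), for b ∈ B_h, define finitely many cells. For each cell fix a point v minimizing θ_σ, as in Lemma 3.1. For a ∈ X, let v_σ(a) be the point chosen for the cell of a_σ.

For each trace on B_h, choose a point a′ with that trace for which the tuple (θ_σ(v_σ(a′)))_σ is lexicographically least. This is possible because the tuple takes finitely many values. In each sort, use Lemma 3.1 to write

$$a'_\sigma=v+\sum_{u\in U'_\sigma}\lambda'_u u,\qquad v=v_\sigma(a').$$

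Replace each λ′_u by some λ_u ∈ λ′_u + NA_σ with 0 < λ_u ≤ λ′_u, to be specified below. Call the resulting point a.

*The points a and a′ have the same cells and the same trace.* Indeed, ℓ_g(a_σ − v) has the sign of ℓ_g(a′_σ − v) and no larger absolute value. Also, for b ∈ B_h, the value g(v,b) is zero or has the sign of g(a′,b). So g(a,b) has the sign of g(a′,b). Coset memberships are unchanged by (L2).

We use Lemma 3.2 to choose the λ_u, together with a scale ε_σ ∈ A_σ depending on h.

- If σ is discrete, let ε_σ be the least positive element. Arrange that λ_u ≤ (N+1)ε_σ, leaving λ′_u unchanged if it already satisfies this bound.
- If σ is dense, choose ε_σ > 0 such that 2hε_σ is less than all the finitely many λ′_u and all the nonzero values |g(v,b)|, for chosen points v and b ∈ B_h. Arrange that 0 ≤ h(λ_u − ε_σ) ≤ ε_σ.

There are only boundedly many possibilities for the tuple (U′_σ)_σ. Keep a fixed positive proportion of the representatives, and pass to a subsequence of h, so that this tuple is always the same. The resulting sets P_h of representatives satisfy |P_h|/|B_h|^{k−1} → ∞.

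### Passing to a limit

Consider the structure consisting of the groups, with the orders on the A_σ, the constants c_g and ε_σ, predicates for C, H_C, B_h and P_h, and the functions κ_σv_σ. Take a nonprincipal ultraproduct over h, and work in a monster model of its theory. We keep the same notation, writing B and P for the two new predicates. The theory of (X,Y,R) is unchanged, and the conclusion of Lemma 3.2 persists because it is first-order.

For elements of the divisible hull of A_σ, write α ≪ β if j|α| ≤ |β| for every j ∈ ℕ. In particular, α ≪ 0 means α = 0. Call α *bounded* if |α| ≤ jε_σ for some j ∈ ℕ.

**Lemma 4.1.** There is K ∈ ℕ such that the following hold.

- **(P1)** Distinct points of P have distinct traces on B.
- **(P2)** Suppose that a ∈ P and a′ ∈ X have the same trace on B and differ only in sort σ. Then θ_σ(a′_σ) ≥ θ_σ(a_σ) − Kε_σ.
- **(P3)** Let σ be dense and a ∈ P. Then a_σ = v_σ(a) + Σ_{u∈U′_σ} λ_u u with λ_u − ε_σ ≪ ε_σ. Moreover, for b ∈ B and g of sort σ:
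  - (i) if g(a,b) is bounded, then g(v_σ(a),b) = 0 and |g(a,b)| ≤ Kε_σ;
  - (ii) either |g(a,b)| ≥ ε_σ, or g(a,b) = 0 and ℓ_g vanishes on U′_σ.
- **(P4)** Some a ∈ P satisfies a ∉ acl(b_1,…,b_{k−1}) for all b_1, …, b_{k−1} ∈ B.

*Proof.* (P1) holds at every finite stage. So does (P2), because the lexicographic choice and the bounds on the λ_u give

$$\theta_\sigma(a'_\sigma)\ge\theta_\sigma(v_\sigma(a'))\ge\theta_\sigma(v_\sigma(a))\ge\theta_\sigma(a_\sigma)-K\varepsilon_\sigma$$

with K independent of h.

For (P3), the construction gives the stated decomposition, with ε_σ ≤ λ_u ≤ 2ε_σ. It also makes g(v_σ(a),b) either zero or unbounded. In the second case g(a,b) is unbounded. In the first case g(a,b) = Σ λ_u ℓ_g(u), and the nonzero integers ℓ_g(u) all have the same sign. This proves (i) and (ii), after enlarging K.

For (P4), fix a formula ψ(x;y_1,…,y_{k−1}) and j ∈ ℕ. At stage h, at most j|B_h|^{k−1} points satisfy an instance of ψ over B_h that has at most j solutions. For large h, finitely many such sets of points cannot cover P_h. Apply compactness. ∎

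Fix a as in (P4) until the end of §6.

## 5. Directions at a

For b ∈ Y, let Z_b be the subgroup of all e ∈ Z such that

- **(N1)** g°(e) ≪ g(a,b) for every g ∈ 𝒢;
- **(N2)** e ∈ H_C for every C ∈ 𝒞 that contains (a,b).

This subgroup is type-definable over a, b. Put

$$B^+=\{b'\in Y: Z_{b'}=Z_b\text{ for some }b\in B\}.$$

**Proposition 5.1.** There is a finite nonempty family of sequences (w^ξ_s)_{s∈ℕ} in X, indexed by ξ ∈ Ξ, with the following properties.

- **(D1)** For all ξ, s and b ∈ B⁺, there is y ∈ Y with (w^ξ_s, y) ∈ Z_b.
- **(D2)** For each ξ, there is b_ξ ∈ B⁺ such that R(a + w^ξ_s − w^ξ_{s′}, b_ξ) ≠ R(a,b_ξ) whenever s > s′.
- **(D3)** For all b_1, …, b_{k−1} ∈ B⁺, there is ξ such that (w^ξ_s, 0) ∈ Z_{b_i} for all s and i.

*Proof.* It suffices to check (D1) and (D3) for parameters in B. Call g *tight for b* if g(a,b) is bounded. The *profile* of b consists of its tight forms and the cosets that contain (a,b). There are finitely many profiles.

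Fix b_1, …, b_{k−1} ∈ B. We construct one sequence (w_s) satisfying (D1), (D2) and

> (∗) (w_s, 0) ∈ Z_b for all s, whenever b ∈ B has the profile of some b_i.

Choosing one such sequence for each (k−1)-tuple of profiles proves the proposition.

By (P4), there is a sequence a = a_0, a_1, … of distinct points of P that is indiscernible over b_1, …, b_{k−1}. For b ∈ B and s ∈ ℕ, choose b^s such that (a_s,b^s) has the same type as (a,b). If b is one of the b_i, take b^s = b.

Define the *anchor* of a point x ∈ P in sort σ to be v_σ(x) if σ is dense, and x_σ if σ is discrete.

**Case 1: the anchors of a_0 and a_1 differ in some sort σ.**

Let z ≠ 0 be the anchor of a_1 minus the anchor of a_0. Write ε = ε_σ, and let J_b be the set of forms of sort σ that are tight for b. For b ∈ B and g ∈ J_b we have

$$\ell_g(z)+\ell'_g(b^1_\sigma-b_\sigma)=0. \tag{1}$$

For dense σ this follows from (P3)(i). For discrete σ it holds because g(a,b) and g(a_1,b^1) are the same integer multiple of ε.

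Choose a ℚ-linear map from the divisible hull of A_σ to ℚ that is nonzero on some coordinate of z. Applying it to (1) shows that

$$E=\bigcap_{b\in B}E_{J_b}\ \cap\ \bigcap_{i=1}^{k-1}E^0_{J_{b_i}}\ \ne\ 0.$$

Take a nonzero integer multiple u of u_E such that u ∈ Nℤ^{n_σ} and, for every b ∈ B, some u′_b ∈ Nℤ^{n′_σ} witnesses u ∈ E_{J_b}. This is possible because there are finitely many sets J_b. We regard εu and εu′_b as elements of X and Y supported in sort σ.

For every integer s, the element sε(u,u′_b) lies in Z_b. Indeed, the linear parts of the tight forms vanish on it, the other linear parts take bounded values on it, and it lies in N·Z_ord. Likewise (sεu, 0) ∈ Z_b if b has the profile of some b_i. So any sequence of integer multiples of εu satisfies (D1) and (∗).

It remains to arrange (D2). If a coordinate of a_σ is bounded, the corresponding coordinate form is tight, so that coordinate of u is zero. The other coordinates of a_σ keep their signs when sεu is added. Hence

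$$\theta_\sigma(a_\sigma+s\varepsilon u)=\theta_\sigma(a_\sigma)+s\varepsilon\sum_i\pm\theta_i u_i ,$$

with signs independent of s. The sum is a nonzero integer by the choice of weights. Replacing u and the u′_b by their negatives if necessary, assume that it is negative. Fix an integer s_0 > K. By (P2), some b ∈ B satisfies

$$R(a+s_0\varepsilon u,b)\ne R(a,b). \tag{2}$$

As s ∈ ℕ increases, the coset memberships of (a + sεu, b) are constant and each sign is monotone. Thus R(a + sεu, b) has an eventual value ρ. If ρ ≠ R(a,b), put b* = b. This always happens when σ is dense, because (P3)(i) shows that all the signs are constant for s > K.

Otherwise σ is discrete and ρ = R(a,b). Put b* = b − s_0εu′_b. For every integer s, the pairs

$$(a+s\varepsilon u,\ b^*)\quad\text{and}\quad(a+(s+s_0)\varepsilon u,\ b)$$

have the same signs and coset memberships. By (2), R(a,b*) ≠ ρ, while R(a + sεu, b*) is eventually ρ.

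Moreover, Z_{b*} = Z_b. Condition (N2) is unchanged, and so is (N1) in the other sorts. In the discrete sort σ, condition (N1) for a tight form says exactly that g°(e) = 0, for both b and b*. For a form that is not tight, (N1) is unaffected by a bounded change in g(a,b).

In either case, b* ∈ B⁺ and there is s_1 ≥ 1 such that R(a + sεu, b*) ≠ R(a,b*) for all s ≥ s_1. Take w_s = s·s_1·εu.

**Case 2: a_0 and a_1 have the same anchors in all sorts.**

Then all the a_s have the same anchors. Put w_s = a_s − a. In discrete sorts, w_s vanishes. In a dense sort it equals Σ_{u∈U′_σ} μ_u u with μ_u ≪ ε_σ. By (P3)(ii),

$$(w_s,0)\text{ satisfies (N1) for every }b\in B. \tag{3}$$

If (a,b_i) ∈ C, then (a_s,b_i) ∈ C, so (w_s,0) ∈ H_C. This proves (∗).

For (D1), let b ∈ B and put y = b^s − b. Then (w_s,y) satisfies (N2). We change the ordered components of y modulo N to obtain (N1). By (L2), this preserves (N2).

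In a discrete sort, Lemma 3.2 shows that every residue class modulo N contains an integer multiple of ε_σ. Since b and b^s have the same type, y_σ is divisible by N. Replace it by 0.

In a dense sort, let J be the set of forms of that sort with g(a,b) = 0. For g ∈ J, we have g(a_s,b^s) = 0, and g°(w_s,0) = 0 by (3). Hence ℓ′_g(y_σ) = 0. The common integer kernel of these ℓ′_g is a direct summand of ℤ^{n′_σ}; let (e_j) be a basis for it. Since A_σ is torsion-free, y_σ = Σ α_j e_j with α_j ∈ A_σ.

By density and saturation, there is δ ∈ A_σ with 0 < δ ≪ ε_σ. Use Lemma 3.2 to change each α_j modulo NA_σ so that it lies in [0, Nδ). Now ℓ′_g(y_σ) is zero for g ∈ J, and is ≪ ε_σ for all other g of this sort. Together with (3) and (P3)(ii), this gives (N1), and so (D1) holds.

For (D2), note that for each C the elements (a_s,0) are either all congruent modulo H_C or pairwise incongruent. Call C *moving* in the second case.

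Let b ∈ B. The signs at (a_s,b) do not depend on s, by (3). Neither do the memberships in non-moving cosets. A moving coset contains (a_s,b) for at most one s. So, with c = |𝒞|, all but at most c of the pairs (a_s,b) lie in no moving coset, and R takes one value ρ(b) on all those pairs. In particular, ρ(b) is the majority value of

$$R(a_2,b),\ \dots,\ R(a_{2c+2},b).$$

By (P1), for i = 0 or i = 1 there is b ∈ B with R(a_i,b) ≠ ρ(b). This is a first-order property of (a_i, a_2, …, a_{2c+2}). By indiscernibility it holds for i = 0. Fix b ∈ B with R(a,b) ≠ ρ(b).

The pair (a + w_s − w_{s′}, b) has the same signs and the same non-moving memberships as (a,b). For fixed s′, it lies in a moving coset for at most c values of s. Pass to a subsequence on which this never happens for s > s′. Then R(a + w_s − w_{s′}, b) = ρ(b) ≠ R(a,b) for all s > s′, which is (D2). ∎

## 6. From directions to a grid

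Let B* = {b_ξ : ξ ∈ Ξ}. For each ξ, s and b ∈ B*, use (D1) to choose y^ξ_{s,b} with

$$(w^\xi_s,\ y^\xi_{s,b})\in Z_b. \tag{4}$$

For each ξ, consider the sequence of tuples (w^ξ_s, (y^ξ_{s,b})_{b∈B*}). By Ramsey's theorem and compactness (see [S, Chapter 4]), we may replace these sequences by sequences indexed by ℚ that are mutually indiscernible over aB*. We do so preserving every formula over aB* that holds of all increasing tuples from one of the sequences. In particular, (4), (D2), and (D3) for parameters in B* still hold.

Let W ≤ X be generated by all differences w^ξ_s − w^ξ_{s′}. For b ∈ B*, let W_b ≤ Y be generated by all differences y^ξ_{s,b} − y^ξ_{s′,b}.

**Lemma 6.1.** Let b ∈ B* and e, e′ ∈ W × W_b, with e′ ∈ Z_b. Then

$$R\big((a,b)+e+e'\big)=R\big((a,b)+e\big).$$

*Proof.* Any e ∈ W × W_b can be written, for some finite I ⊆ ℚ, as

$$e=\sum_{\xi}\sum_{s\in I}f_{\xi,s}(s),\qquad f_{\xi,s}(t)=(\alpha_{\xi,s}w^\xi_t,\ \beta_{\xi,s}y^\xi_{t,b}),$$

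with integer coefficients satisfying Σ_s α_{ξ,s} = Σ_s β_{ξ,s} = 0 for each ξ. Call the elements f_{ξ,s}(t′) − f_{ξ,s}(t) the *increments* of e. Then e is the sum of the increments f_{ξ,s}(s) − f_{ξ,s}(0).

*Claim.* Let H ≤ Z. If H and e + H are both invariant under automorphisms fixing aB* pointwise, then all increments of e lie in H. Consequently e ∈ H.

To prove the claim, fix ξ and s ∈ I, and choose s′ > s with I ∩ (s,s′] = ∅. By mutual indiscernibility, an automorphism fixing aB* moves term s of sequence ξ to term s′ and fixes all the other terms indexed by I. It sends e to e + f_{ξ,s}(s′) − f_{ξ,s}(s). So this increment lies in H. Indiscernibility gives the same for all increments of f_{ξ,s}.

*Cosets.* If (a,b) ∈ C, then e′ ∈ H_C, so adding e′ does not affect membership in C.

If (a,b) ∉ C, then C misses all of (a,b) + (W × W_b). Otherwise some e in W × W_b satisfies e + H_C = C − (a,b), which is invariant. The claim then gives e ∈ H_C, and hence (a,b) ∈ C, a contradiction.

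*Signs.* Let g ∈ 𝒢 and γ = g(a,b). If γ = 0, then g°(e′) = 0 and there is nothing to prove. Otherwise consider the invariant subgroup

$$H=\{z\in Z:\ |g^\circ(z)|\le j|\gamma|\text{ for some }j\in\mathbb N\}.$$

If e ∉ H, both γ + g°(e) and γ + g°(e) + g°(e′) have the sign of g°(e).

If e ∈ H, the claim puts all its increments in H. Fix f = f_{ξ,s}. By indiscernibility, t ↦ g°(f(t)) is monotone, and a single j ≥ 1 satisfies |g°(f(t′) − f(t))| ≤ j|γ| for all t < t′. Given i ≥ 1, divide the index interval [0,1] into ij parts. On one part, the increment z satisfies i|g°(z)| ≤ |γ|. By indiscernibility, every increment of f satisfies this inequality.

Since i was arbitrary and e is a finite sum of increments, g°(e) ≪ γ. Also g°(e′) ≪ γ. So both values have the sign of γ.

The lemma now follows from (L3). ∎

For b ∈ B*, define a function F_b on W and its group of periods L_b by

$$F_b(w)=R(a+w,b),\qquad L_b=\{w'\in W:\ F_b(w+w')=F_b(w)\text{ for all }w\in W\}.$$

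They have three properties.

**(i) If w′ ∈ W and (w′,0) ∈ Z_b, then w′ ∈ L_b.** This is Lemma 6.1 with e = (w,0) and e′ = (w′,0).

**(ii) Every translate of F_b has the form w ↦ R(a + w, b′) for some b′ ∈ Y.** Given w′ ∈ W, condition (4) provides y′ ∈ W_b with (w′,y′) ∈ Z_b. Lemma 6.1, with e = (w,−y′) and e′ = (w′,y′), gives

$$R(a+w,\ b-y')=F_b(w+w')\qquad\text{for all }w\in W.$$

**(iii) For each ξ, either all or none of the differences w^ξ_s − w^ξ_{s′} with s ≠ s′ lie in L_b.** Any increasing bijection of ℚ, applied to the indices of sequence ξ, is induced by an automorphism fixing aB* and the other sequences. That automorphism preserves W and F_b, and therefore L_b.

Say that b *detects* ξ if none of the differences in (iii) lies in L_b. By (D2), b_ξ detects ξ.

Choose an inclusion-minimal set {b_1,…,b_m} ⊆ B* such that every ξ is detected by one of its members. By (D3) and (i), no set of at most k − 1 parameters has this property. Thus m ≥ k. By minimality, for each i there is ξ_i that is detected by b_i and by no b_j with j ≠ i.

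For η ∈ ℕ^k, put

$$a_\eta=a+\sum_{i=1}^k\big(w^{\xi_i}_{\eta_i}-w^{\xi_i}_0\big).$$

By (ii), there is a set B_i ⊆ Y whose members realize exactly the translates of F_{b_i}. Two points of a + W have the same trace on B_i if and only if their difference lies in L_{b_i}. Modulo L_{b_i} we have

$$a_\eta-a_\nu\equiv w^{\xi_i}_{\eta_i}-w^{\xi_i}_{\nu_i},$$

and the right side lies in L_{b_i} exactly when η_i = ν_i. This is a k-grid, and Theorem 3.3 is proved. ∎

## 7. Proofs of the main theorems

We use the following known facts, along with Farré's equality dp-rk(G) = D(G).

1. Bounded regular rank is preserved by elementary equivalence, and the chains with q-regular quotients can be chosen definable [F, Remark 2.2 and Proposition 2.3].
2. In a group G of bounded regular rank, every formula is equivalent to a Boolean combination of conditions
$$\lambda(z)+c>0,\qquad \lambda(z)+c\in\Delta,\qquad \lambda(z)+c\in\Delta+mG.$$
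Here λ is an integer linear form, c ∈ G, m ≥ 1, and Δ is a definable convex subgroup ([F, Theorem 2.4]; [HH, Proposition 3.4]).
3. An ℵ₁-saturated abelian group is a direct summand of any abelian group in which it is pure. Every definable set in a module is a Boolean combination of cosets (Baur–Monk). See [P, Chapter 2].
4. Dp-rank is subadditive [KOU]. Since ict-patterns in disjoint variables can be juxtaposed, dp-rk(M^n) = n·dp-rk(M).

Convex subgroups of a q-regular group, and its quotients by convex subgroups, are q-regular. The same therefore holds for bounded regular rank.

We also need a splitting. Suppose that G is ℵ₁-saturated and that 0 = Δ_0 < … < Δ_r = G are definable convex subgroups. Each Δ_{σ−1} is ℵ₁-saturated as a group and is pure in Δ_σ. By Fact 3, Δ_σ = Δ_{σ−1} ⊕ A_σ, where A_σ ≅ Δ_σ/Δ_{σ−1}. Thus

$$G=A_1\oplus\dots\oplus A_r, \tag{5}$$

and the sign of a nonzero element is the sign of its last nonzero component.

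**Lemma 7.1.** Let R be a definable relation between two products of sorts in a disjoint union as in Theorem 2. After passing to an elementary extension, R is linear.

*Proof.* Only finitely many named convex subgroups occur in the definition of R. Pass to a saturated extension and split along them as in (5). Then R is definable in a disjoint union of modules and pure ordered abelian groups of bounded regular rank. We may take this union to be ℵ₁-saturated.

By induction on formulas, R is a Boolean combination of relations each definable in a single member of the union. Put the module coordinates in X_0 and Y_0. By Fact 3, their relations contribute only cosets allowed by (L2).

Apply Fact 2 in each ordered group G. Let N be a common multiple of all the moduli m that occur. For each G, let Λ consist of the x-parts of its forms λ, together with the coordinates. By Fact 1, choose a finite definable chain in G with Nκ(Λ)-regular quotients. Refine it to include the subgroups Δ that occur, and split G as in (5).

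The conditions λ(z) + c > 0 and λ(z) + c ∈ Δ are determined by the signs of the components λ(z_σ) + c_σ. Take these components and the coordinates as the forms. Every sort arising from G then has Λ_σ = Λ, so (L4) holds. Finally, a condition λ(z) + c ∈ Δ + mG defines either the empty set or a coset allowed by (L2). ∎

**Proof of Theorem 2.** Let χ(x) be the conjunction of a finite part of p. Pull back φ(x;y) ∧ χ(x) along the interpretation, and declare it false outside the domains of the interpretation. This gives a relation R_χ to which Lemma 7.1 applies, and π_{φ,p} ≤ π_{R_χ}. In particular π_{φ,p} is polynomially bounded. By Lemma 2.1(a), d = gr(φ,p) is finite and π_{φ,p}(t) = Ω(t^d).

By Lemma 2.1(b), we can choose χ so that (φ,χ) has no (d+1)-grid. Then R_χ has none either. To see this, note that at most one point of a grid for R_χ has empty trace on ⋃ B_i. Delete one value of the first index to remove that point, and discard the parameters outside the domain. The remaining points lie in the domain and satisfy χ, so they project to a grid for (φ,χ).

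Theorem 3.3, with k = d + 1, now gives π_{R_χ}(t) = O(t^d). Hence π_{φ,p}(t) = Θ(t^d).

Lemma 2.1(c) gives dp-rk(p) = sup_φ d(φ,p). Taking p to be x = x in n variables and using Fact 4 gives vc^M(n) = n·dp-rk(M). ∎

**Proof of Theorem 1.** If D(G) = ∞, then G has infinite dp-rank, and Lemma 2.1(a) and (c) give vc^G(n) = ∞.

Otherwise G has bounded regular rank and dp-rank D(G). Theorem 2 shows that every π_φ with |x| = n is Θ(t^d) for an integer d, and that the largest such d is nD(G).

It remains to obtain the intermediate exponents. Take φ with exponent nD(G). Write it as a Boolean combination of conditions α_1(x;y), …, α_l(x;y) from Fact 2. Let π_j(t) be the largest number of joint traces of α_1, …, α_j on at most t parameters. For j ≥ 1, the formula

$$\psi_j(x;y,z_0,\dots,z_j)=\bigvee_{i=1}^j\big(z_i=z_0\wedge\alpha_i(x;y)\big)$$

satisfies π_{ψ_j}(t) ≤ π_j(t) ≤ π_{ψ_j}(jt). So π_j and π_{ψ_j} are both Θ(t^{d_j}) for an integer d_j. Put π_0 = 1 and d_0 = 0, the exponent of a constant formula.

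The distinct instances of each α_i are either nested or pairwise disjoint. Hence

$$\pi_j(t)\le\pi_{j+1}(t)\le(t+1)\,\pi_j(t),$$

and so d_j ≤ d_{j+1} ≤ d_j + 1. Since π_φ ≤ π_l, we have d_l = nD(G). Every integer between 0 and nD(G) therefore occurs. ∎
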